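# Skeleton diagrams and the counterterms of the fractional $\Phi^3_d$ model near criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the estimates of Berglund and Bruned on the BPHZ counterterms of the fractional $\Phi^3_d$ equation, which are uniform as the order $\rho$ of the fractional Laplacian decreases to $d/3$. Two convolution bounds absorb all subdivergences into the edges of a skeleton diagram, and one inequality for minimal spanning trees bounds the skeleton. Forest formulas, Hepp sectors and decorated diagrams are not needed. As in the original proof, convergence of the solutions at fixed $\rho$ is quoted from the general theory.

*Mathematics Subject Classification.* 60H15, 35R11, 81T15.

## 1 Introduction

Subcritical singular SPDEs can now be renormalised in great generality. This was first achieved with regularity structures [Hai14, BHZ19, CH16, BCCH21], and later approaches use flow equations [Duc25] or spectral gap inequalities [LOTT24, HS24]. These results treat one equation at a time, and do not say how their constants behave near criticality.

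Berglund and Bruned [BB] studied this question for the counterterms of

$$\partial_tu-\Delta^{\rho/2}u=u^2+\xi$$

on the torus $\mathbb T^d$, where $\xi$ is space-time white noise. The equation is subcritical for $\rho>\rho_c=d/3$ [BK17]. Its counterterms are sums over Feynman diagrams with up to $O(1/(\rho-\rho_c))$ vertices, and the main theorem of [BB] bounds these sums jointly in $\rho$ and the mollification scale $\varepsilon$.

The proof in [BB], the only one we know of, adapts Hairer's version [Hai18] of the BPHZ theorem. Each diagram is expanded by Zimmermann's forest formula and split into Hepp sectors. In each sector the forests are regrouped into safe and unsafe parts, and the scales are summed by a recursion on five exponents.

We replace this by three elementary steps.

1. The only subdivergences that matter are self-energies, and these are nested or disjoint. Renormalising one amounts to convolving an edge with a kernel obeying a power bound.
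2. What remains is a skeleton without subdivergences. Its integrand is bounded pointwise by a product over a minimal spanning tree, which can be integrated edge by edge.
3. Each integrated vertex costs a factor $C/(\rho-\rho_c)$. After counting diagrams, the counterterms are dominated by a geometric series.

The ingredients have a long history. Skeleton expansions go back to Dyson [Dys49], the recursion for the counterterms to [BP57], and power counting to [Wei60, Hep66]. Spanning trees adapted to the scales are standard in multiscale analysis [FMRS85]. Lemma 5.2 is a form of Kruskal's greedy argument [Kru56]; see [Pan] for its role in Feynman integrals. Lemma 5.1 is a quantitative variant of [Hai14, Lemmas 10.14 and 10.16]. The absence of overlapping divergences in this model, and the constant shift used in Section 6.2, were observed in [BB]. Our contribution is to combine these tools so that the dependence on $\rho$ can be read off directly. For a recent use of BPHZ diagrams in a critical model, see [GR26].

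Section 2 states the result, and Section 3 defines the counterterms. Section 4 contains the combinatorics and Section 5 the bound on a single diagram. Section 6 sums these bounds.

## 2 Model and results

Throughout, $\rho_c<\rho<d/2$, $\rho\le2$ and $0<\varepsilon\le1$. Let $\varrho$ be smooth, compactly supported, even in $x$ and of integral one. Set $\varrho^\varepsilon(t,x)=\varepsilon^{-\rho-d}\varrho(\varepsilon^{-\rho}t,\varepsilon^{-1}x)$ and $\xi^\varepsilon=\varrho^\varepsilon*\xi$. With $\Delta^{\rho/2}=-(-\Delta)^{\rho/2}$, the renormalised equation is

$$\partial_tu-\Delta^{\rho/2}u=u^2+C_1(\varepsilon,\rho)u+C_0(\varepsilon,\rho)+\xi^\varepsilon. \tag{2.1}$$

Following [BB], put

$$k_{\max}=\frac{d-\rho}{3(\rho-\rho_c)},\qquad \bar k_{\max}=\frac{d-2\rho}{3(\rho-\rho_c)}.$$

Given $a\in\mathbb R$, let $\varepsilon_c$ and $\bar\varepsilon_c$ be the values at $N=k_{\max}$ and $N=\bar k_{\max}$ of

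$$\exp\Big\{-\frac1{\rho-\rho_c}\Big[\log N+a-\frac{\log(N+1)}{2N}\Big]\Big\}. \tag{2.2}$$

The leading coefficients of the counterterms will be

$$A_0=-\int\frac{|\hat\varrho(\omega,q)|^2}{\omega^2+|q|^{2\rho}}\frac{d\omega\,dq}{(2\pi)^{d+1}},\qquad \bar A_0=-4\int\frac{|q|^\rho\,|\hat\varrho(\omega,q)|^2}{(\omega^2+|q|^{2\rho})^2}\frac{d\omega\,dq}{(2\pi)^{d+1}}. \tag{2.3}$$

They are finite because $\rho<d/2$. They are bounded away from zero, uniformly in $\rho$, because $\hat\varrho(0)=1$.

**Theorem 2.1 (Main result).** *There are counterterms $C_0,C_1$ for which the local solutions of (2.1) converge in probability as $\varepsilon\to0$, in the sense of Theorem 3.3, and which satisfy the following estimates. There are a constant $a$ and, for each $\kappa>0$, a constant $M$, both independent of $\varepsilon$ and $\rho$, such that for $\rho\le d/2-\kappa$,*

$$|C_0|\le M\varepsilon_c^{-(d-\rho)}\Big[\log(\varepsilon^{-1})+\frac1{\rho-\rho_c}\Big(\frac{\varepsilon_c}{\varepsilon}\Big)^{3(\rho-\rho_c)}\Big]\qquad\text{if }\varepsilon\ge\varepsilon_c, \tag{2.4}$$

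$$\Big|\frac{C_0}{A_0\varepsilon^{-(d-\rho)}}-1\Big|\le\frac M{\rho-\rho_c}\Big(\frac\varepsilon{\varepsilon_c}\Big)^{3(\rho-\rho_c)}\qquad\text{if }\varepsilon<\varepsilon_c, \tag{2.5}$$

$$|C_1|\le M\bar\varepsilon_c^{\,-(d-2\rho)}\Big[\log(\varepsilon^{-1})+\frac1{\rho-\rho_c}\Big(\frac{\bar\varepsilon_c}{\varepsilon}\Big)^{3(\rho-\rho_c)}\Big]\qquad\text{if }\varepsilon\ge\bar\varepsilon_c, \tag{2.6}$$

$$\Big|\frac{C_1}{\bar A_0\varepsilon^{-(d-2\rho)}}-1\Big|\le\frac M{\rho-\rho_c}\Big(\frac\varepsilon{\bar\varepsilon_c}\Big)^{3(\rho-\rho_c)}\qquad\text{if }\varepsilon<\bar\varepsilon_c. \tag{2.7}$$

*For $2d/5-\kappa<\rho\le2d/5$, the right-hand side of (2.7) is to be multiplied by $1+\log(\varepsilon^{-1})$.*

The estimates are proved for the BPHZ counterterms considered in [BB], up to a convergent constant shift of $u$ when $\rho>2d/5$. The proof gives (2.4) and (2.6) even without the term $\log(\varepsilon^{-1})$.

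Our wording departs from that of [BB] in two respects.

**Remark 2.2 (Uniformity).** For $\rho\le2d/5-\kappa$, and so in the limit $\rho\searrow\rho_c$, these are exactly the four inequalities of [BB]. Since $\kappa$ is arbitrary, they also hold at every fixed $\rho\ne2d/5$.

The statement in [BB] has no $\kappa$ and calls $A_0,\bar A_0$ independent of $\rho$. This cannot be taken literally: the formulas given there also depend on $\rho$, and (2.3) shows that $\bar A_0\to-\infty$ as $\rho\nearrow d/2$. At $\rho=2d/5$ one has $\bar k_{\max}=1$, and the expansion in [BB, Section 7.2] reads $C_1=\bar A_0\varepsilon^{-(d-2\rho)}+\bar A_1\log(\varepsilon^{-1})$. It therefore produces the same extra logarithm as ours. We do not claim (2.7) without it at that point.

**Remark 2.3 (Initial data).** Both here and in [BB], convergence is imported from the general theory. In [BB] it is worded for data $u_0\in\mathcal C^\eta$ with $\eta>-\rho/2$. When $\rho<d/2$, however, $u_0$ must be understood as a perturbation of a stationary field. Section 6.3 shows that the literal reading fails already for $u_0=0$.

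Moreover, the threshold $-\rho/2$ is justified in [BB] under the condition $-\rho/2<\eta<-(d-\rho)/2$, which is empty for $\rho<d/2$. We do not prove that threshold, and claim only the one supplied by the general theory.

## 3 Feynman diagrams and renormalised equation

### 3.1 Kernels

We work on $\mathbb M=\mathbb R\times\mathbb T^d$, identified with $\mathbb R\times[-\pi,\pi)^d$, and measure scales in units of time. For $z=(t,x)$, set

$$\|z\|=\max(|t|,|x|^\rho),\qquad\lambda=\varepsilon^\rho,\qquad\langle z\rangle=\max(\|z\|,\lambda),$$

$$\nu=3-\frac d\rho\in(0,1),\qquad D=1+\frac d\rho=4-\nu.$$

Thus $\nu$ is comparable to $\rho-\rho_c$, and $k_{\max}=2/\nu-1$, $\bar k_{\max}=1/\nu-1$. The letter $C$ denotes constants independent of $\varepsilon$, $\rho$ and the diagram at hand.

Since $\rho\le2$, the function $\|\cdot\|^{1/2}$ satisfies the triangle inequality. For $f\ge0$,

$$\int f(\|z\|)\,dz\le C\int_0^\infty f(r)\,r^D\,\frac{dr}r. \tag{3.1}$$

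The fractional heat kernel $P$ on $\mathbb R^{d+1}$ satisfies

$$|\nabla_x^jP(z)|\le C\|z\|^{1-D-j/\rho}\quad(j\le2),\qquad|\partial_tP(z)|\le C\|z\|^{-D}.$$

Indeed, by scaling we may take $\|z\|=1$. Each of these functions is the Fourier transform of $e^{-t|q|^\rho}$ times a homogeneous symbol of non-negative degree. For $t=1$ this product is integrable, and for $|x|=1$ one integrates by parts at high frequencies. Note also that $P$ is continuous across $t=0$ away from the origin.

Let $K$ be the spatial periodisation of $\chi P+\psi$. Here $\chi$ is a smooth cutoff, in time or in space-time, equal to one near the origin. The smooth compactly supported correction $\psi$ may be used to make $K$ annihilate polynomials. Both are even in $x$, with supports and derivatives controlled uniformly in $\rho$.

Write $\bar h$ for the spatial reflection of $h$. Taylor's formula, to first order in $t$ and second order in $x$, together with $2/\rho\ge1$, gives

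$$|K(z)|\le C\|z\|^{1-D},\qquad|K(z-h)+K(z-\bar h)-2K(z)|\le C\|h\|\,\|z\|^{-D} \tag{3.2}$$

whenever $\|h\|\le\|z\|/4$. With $\tilde f(z)=f(-z)$, the covariance of $K*\xi^\varepsilon$ is

$$G=K*\tilde K*\varrho^\varepsilon*\tilde\varrho^\varepsilon.$$

In [BB], $K$ has compact support and diagrams are integrated over $\mathbb R^{d+1}$. All our estimates hold verbatim with that convention too.

### 3.2 Diagrams

**Definition 3.1.** A *diagram* $\Gamma$ has $|\Gamma|\ge1$ vertices, one of which is the root $v_\star$. Every vertex carries three half-edges: an output, a left input and a right input. The output of each vertex other than $v_\star$ is joined to an input, and these *tree edges* form a spanning tree. The remaining inputs, except at most one, are joined in pairs by *noise edges*.

- If no input is left free, $\Gamma$ is a *vacuum diagram*. Then $|\Gamma|=2k+1$, and we set $\deg\Gamma=(k+1)\nu-2$.
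- If an input is left free, at a vertex $v_\circ$, then $\Gamma$ is a *self-energy*. Then $|\Gamma|=2k+2$, and we set $\deg\Gamma=(k+1)\nu-1$.

We call $k$ the *order* of $\Gamma$. The diagram is *divergent* if $\deg\Gamma\le0$, that is, if $k\le k_{\max}$ or $k\le\bar k_{\max}$ respectively.

A tree edge from the output of $v$ to an input of $w$ carries the factor $K(z_w-z_v)$. A noise edge between $v$ and $w$ carries $G(z_w-z_v)$. The *value* $E(\Gamma)$ is the integral of the product of these factors, with the root fixed at $0$. It converges absolutely, since $K$ is integrable and $G$ is bounded for $\varepsilon>0$.

The *legs* of a non-empty vertex set $S$ are the half-edges at $S$ that do not belong to an edge with both ends in $S$. At least one leg is an output. If exactly one leg is an output and at most one is an input, then $S$ spans a diagram, called a *subdiagram*.

Set $c(\Gamma)=0$ if $\Gamma$ is not divergent. Otherwise define recursively

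$$c(\Gamma)=-\sum_{\mathcal A}E(\Gamma/\mathcal A)\prod_{\gamma\in\mathcal A}c(\gamma). \tag{3.3}$$

The sum runs over all families of vertex-disjoint proper subdiagrams, including the empty family. The graph $\Gamma/\mathcal A$ is obtained by collapsing each $\gamma\in\mathcal A$ to a point and deleting its edges. Finally, put

$$C_0=\sum_{\Gamma\text{ vacuum}}c(\Gamma),\qquad C_1=\sum_{\Gamma\text{ self-energy}}c(\Gamma). \tag{3.4}$$

**Example 3.2.** The vacuum diagram of order zero is a single loop, with $c=-G(0)$. There are six self-energies of order zero. Four consist of a tree edge and a noise edge in parallel, and have $c=-\int KG$. The other two contain a loop and have $c=0$.

### 3.3 The renormalised equation

Formula (3.4) is the BPHZ prescription. To see this, let $C_i(g)$ be the sums (3.4) with $c(\Gamma)$ multiplied by $g^{|\Gamma|}$. For $\varphi\in\mathbb R$, define a formal series $F$ in $g$ by

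$$F=\xi^\varepsilon+g\Phi^2+C_1(g)\Phi+C_0(g),\qquad\Phi=\varphi+K*F.$$

Iterate this equation and apply Wick's formula. For $j\in\{0,1\}$, the coefficient of $g^n\varphi^j$ in $\mathbb EF$ is the sum of $E(\Gamma/\mathcal A)\prod_{\gamma\in\mathcal A} c(\gamma)$ over all $\Gamma$ with $n$ vertices and $j$ free inputs, and over all $\mathcal A$. The family $\mathcal A$ records where counterterms were used, and may now equal $\{\Gamma\}$. By (3.3), the coefficient vanishes whenever these diagrams are divergent. These are the renormalisation conditions of [Duc25]; the conditions involving a spatial derivative hold by parity.

The same constants arise in regularity structures. Cutting the noise edges turns vacuum diagrams and self-energies into the full and almost full trees of [BB]. A tree with $n$ inner vertices and symmetry factor $S$ has $2^n/S$ planar versions, which is its weight in the renormalised equation of [BCCH21]. Summing (3.3) over pairings gives the recursion for the BPHZ character of [BHZ19], apart from its Taylor terms. Since self-energies have degree greater than $-1$ and $\rho\le2$, those terms carry a single spatial monomial of degree one, and vanish by parity.

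The following is the only result on SPDEs that we import. It concerns a fixed $\rho$ and plays no part in the proof of (2.4)–(2.7).

**Theorem 3.3 ([Duc25]).** *Fix $\rho$. Take $\psi=0$, and let $\chi$ be a cutoff in time, equal to one for $t\le1$ and to zero for $t\ge2$. Let $W^\varepsilon$ be the stationary field obtained from the series $K*F$ at $\varphi=0$ by keeping its terms of non-positive regularity and setting $g=1$. There is $\eta_0(\rho)<0$ with the following property. For $u_0\in\mathcal C^\eta(\mathbb T^d)$ with $\eta>\eta_0$, the solutions of (2.1) with counterterms (3.4) and*

$$u^\varepsilon(0)=W^\varepsilon(0)+u_0$$

*converge in probability, as distributions, up to the almost surely positive explosion time of the limit.*

Since [Duc25] allows non-Gaussian noises, it speaks of convergence in law. The convergence is joint with that of the noise and the limit is a function of $\xi$, so for $\xi^\varepsilon=\varrho^\varepsilon*\xi$ it holds in probability.

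At this step [BB] uses the corresponding theorem of [BCCH21], which rests on [Hai14, BHZ19, CH16]. We quote [Duc25] because it allows for the lack of smoothness of $P$ at $t=0$ when $\rho<2$; see [CL, EW] on this point.

## 4 Skeletons

A *bridge* is an edge whose removal disconnects the diagram. It is necessarily a tree edge. The vertices that it separates from the root form a subdiagram, whose degree is smaller than that of the whole diagram.

**Lemma 4.1.** *If $\Gamma$ has a bridge, then $c(\Gamma)=0$.*

*Proof.* We may assume that $\Gamma$ is divergent, and we use induction on $|\Gamma|$. Let $\Gamma'$ be the subdiagram cut off by the bridge. It is divergent as well.

By induction, a family $\mathcal A$ contributes to (3.3) only if none of its members contains the bridge. By translation invariance, $E(\Gamma/\mathcal A)$ is then the product of $\int K$ and the values of the two sides. Sum over the part of $\mathcal A$ lying in $\Gamma'$, which may equal $\{\Gamma'\}$. The result is zero, by (3.3) for $\Gamma'$. ∎

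From now on $\Gamma$ is bridgeless. Every proper non-empty vertex set is then joined to its complement by at least two edges. Hence a proper subdiagram is a self-energy whose two legs both belong to edges of $\Gamma$. In particular, it contains neither $v_\star$ nor $v_\circ$. For the same reason, $v_\star\ne v_\circ$.

We call a proper bridgeless subdiagram an *insertion*.

**Lemma 4.2.** *Any two insertions are nested or disjoint.*

*Proof.* Suppose that $\gamma$ and $\gamma'$ are neither. Since $\gamma$ is bridgeless, at least two edges join $\gamma\cap\gamma'$ to $\gamma\setminus\gamma'$. They use both legs of $\gamma'$, so the output of $\gamma'$ is attached to $\gamma$. By symmetry, the output of $\gamma$ is attached to $\gamma'$. Then $\gamma\cup\gamma'$ has no output leg, which is impossible. ∎

The maximal insertions are therefore disjoint. Delete each of them together with the tree edge at its output, and attach whatever entered its free input to the input thus vacated. The result is the *skeleton* $\Gamma_0$. It is a bridgeless diagram of the same kind as $\Gamma$, and each of its edges stands for a chain of maximal insertions, possibly empty.

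**Lemma 4.3.** *The skeleton has no proper subdiagram.*

*Proof.* A minimal proper subdiagram of $\Gamma_0$ is bridgeless, since a bridge would cut off a smaller one. Restoring the chains on its edges gives an insertion of $\Gamma$ that contains a vertex of $\Gamma_0$. But every insertion lies in a maximal one, and those were deleted. ∎

Let $\Sigma_\Gamma$ denote the sum in (3.3), without the minus sign, whether or not $\Gamma$ is divergent. For a self-energy we fix $v_\star$ at $z$ and $v_\circ$ at $0$, and integrate only over the other vertices. Then $\Sigma_\Gamma$ is a function of $z$, even in $x$.

For divergent $\Gamma$, we thus have $c(\Gamma)=-\Sigma_\Gamma$ in the vacuum case and $c(\Gamma)=-\int\Sigma_\Gamma$ in the self-energy case. For an insertion $\gamma$, put

$$L_\gamma=K*\Sigma_\gamma+c(\gamma)K.$$

**Proposition 4.4.** *$\Sigma_\Gamma$ is the integral associated with $\Gamma_0$, after the kernel of each edge has been convolved with $L_\gamma$ or $\tilde L_\gamma$ for every $\gamma$ in its chain.*

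*Proof.* By Lemma 4.1, only families of insertions contribute. By Lemma 4.2, such a family amounts to an independent choice, for each maximal insertion $\gamma$, of either $\{\gamma\}$ or a disjoint family of insertions of $\gamma$. Together with the tree edge at the output of $\gamma$, the first choice gives $c(\gamma)K$, and the others sum to $K*\Sigma_\gamma$. Integrating along a chain convolves these kernels, with a reflection for those traversed backwards. ∎

## 5 Bounds on $c(\Gamma)$

A divergent diagram has at most $4/\nu$ vertices. All kernels arising from it are therefore supported in $\{\|z\|\le R_0\}$, where $R_0=C\nu^{-2}\ge1$. We assume this of every kernel in this section. Define

$$\Lambda(\mu)=\min\big\{|\mu|^{-1},\,1+\log(R_0/\lambda)\big\}.$$

Then $\Lambda(\mu)\ge1/4$ for $|\mu|\le4$, and

$$\int_{s<r\le R_0}r^{-\mu}\,\frac{dr}r\le\Lambda(\mu)\,s^{-\mu}\qquad\text{for }s\ge\lambda,\ \mu\ge0. \tag{5.1}$$

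### 5.1 Convolutions

**Lemma 5.1.**

*(i) Let $0<\theta\le\alpha\le D-1$, $|L(z)|\le\|z\|^{\theta-D}$ and $|f(z)|\le\langle z\rangle^{-\alpha}$. Then*

$$|L*f(z)|\le C\big(\theta^{-1}+\Lambda(\alpha-\theta)\big)\langle z\rangle^{\theta-\alpha}.$$

*If $\theta<\alpha$, the same holds with $\|z\|$ in place of $\langle z\rangle$ and $(\alpha-\theta)^{-1}$ in place of $\Lambda(\alpha-\theta)$, without any assumption on supports.*

*(ii) Let $0<\theta<2$, and let $\Sigma$ be even in $x$ with $|\Sigma(z)|\le\|z\|^{1-D}\langle z\rangle^{\theta-2}$. Put $c=-\int\Sigma$ if $\theta\le1$, and $c=0$ otherwise. Then*

$$|c|\le C\Lambda(\theta-1)\lambda^{\theta-1},\qquad|(K*\Sigma+cK)(z)|\le C\big(\theta^{-1}+\Lambda(\theta-1)\big)\|z\|^{\theta-D}.$$

*Proof.* Given $s>0$, let I, II and III be the regions $\|w\|\le s/4$, $s/4<\|w\|\le4s$ and $\|w\|>4s$.

(i) Take $s=\langle z\rangle$ and split $\int L(w)f(z-w)\,dw$ accordingly.

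- On I we have $\langle z-w\rangle\ge s/4$, which gives $C\theta^{-1}s^{\theta-\alpha}$.
- On II we have $|L(w)|\le Cs^{\theta-D}$ and $\|z-w\|\le9s$. Since $D-\alpha\ge1$, this gives $Cs^{\theta-\alpha}$.
- On III we have $\|z-w\|\ge\|w\|/4$, and (5.1) gives $C\Lambda(\alpha-\theta)s^{\theta-\alpha}$.

For the variant, take $s=\|z\|$ and integrate to infinity on III.

(ii) The bound on $c$ follows from (3.1) and (5.1) by splitting the integral at $\|z\|=\lambda$. Now take $s=\|z\|$ and write

$$(K*\Sigma+cK)(z)=\int_{\rm I}\Sigma(w)\big[K(z-w)-K(z)\big]dw+\int_{\rm II\cup III}\Sigma(w)K(z-w)\,dw+JK(z),$$

where $J=-\int_{\rm II\cup III}\Sigma$ if $\theta\le1$, and $J=\int_{\rm I}\Sigma$ otherwise.

We have $|\Sigma(w)|\le\|w\|^{\theta-1-D}$. Symmetrising under $w\mapsto\bar w$ and using (3.2) bounds the first term by $C\theta^{-1}s^{\theta-D}$. The second term is at most $Cs^{\theta-D}$, by the argument of (i) and $D-\theta\ge1$. Finally,

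$$|J|\le C\int r^{\theta-1}\min(1,r/\lambda)^{2-\theta}\,\frac{dr}r,$$

where the integral is over $r\le R_0$, with $r>s/4$ if $\theta\le1$ and $r\le s/4$ otherwise. Dropping the minimum gives $Cs^{\theta-1}/|\theta-1|$, which suffices when $\theta>3/2$. When $\theta\le3/2$, we may instead use $r^{\theta-1}\le(s/4)^{\theta-1}$ and obtain $C\Lambda(0)s^{\theta-1}$. Hence $|J|\le C\Lambda(\theta-1)s^{\theta-1}$, and (3.2) completes the proof. ∎

Part (i) gives $|K*\tilde K(z)|\le C\|z\|^{2-D}$, and likewise for $P*\tilde P$. Averaging at scale $\lambda$ yields

$$|G(z)|\le C\langle z\rangle^{2-D}. \tag{5.2}$$

### 5.2 Skeleton integrals

Let $H$ be a finite connected graph, with loops and multiple edges allowed. Suppose its edges have lengths $r_e>0$ and weights $\alpha_e$, and put $R=\max_er_e$. Let $H_r$ be the graph with the same vertices and only the edges of length at most $r$. Build a spanning tree $T$ by scanning the edges in order of increasing length and keeping those that do not close a cycle.

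**Lemma 5.2.** *Suppose that for all $r<R$, every component of $H_r$ with $j$ vertices has total weight at most $p(j-1)$. Then*

$$\prod_{e\in H}(R/r_e)^{\alpha_e}\le\prod_{e\in T}(R/r_e)^p.$$

*Proof.* The tree $T$ contains exactly $j-1$ edges of such a component. Hence $\sum_{e\in H}\alpha_e1_{r_e\le r}\le p\sum_{e\in T}1_{r_e\le r}$ for $r<R$. Integrate against $dr/r$ over $(0,R)$ and exponentiate. ∎

For an edge $e$ of a diagram, let $z_e$ be the difference of the positions of its endpoints. In line with (3.2) and (5.2), put

$$(r_e,\alpha_e)=(\|z_e\|,\,D-1)\ \text{ for tree edges},\qquad(r_e,\alpha_e)=(\langle z_e\rangle,\,D-2)\ \text{ for noise edges}.$$

**Proposition 5.3.** *Let $\Gamma_0$ be a skeleton with $n$ vertices, of which $m$ are integrated. Thus $m=n-1$ for a vacuum diagram and $m=n-2$ for a self-energy. Suppose its edges carry kernels bounded by $r_e^{\theta_e-\alpha_e}$, where $\theta_e\ge0$ and*

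$$\mu:=2-\nu-\frac{m\nu}2-\sum_e\theta_e\ge0.$$

*Then the associated integral is bounded in absolute value by*

$$C^n\nu^{-m}\Lambda(\mu)\times\begin{cases}\lambda^{-\mu}&\text{for a vacuum diagram,}\\ \|z\|^{1-D}\langle z\rangle^{-\mu}&\text{for a self-energy.}\end{cases}$$

*Proof.* **Power counting.** Let $\sigma=1-\nu/2$. Give each input the weight $\sigma$ and each output the weight $1+\sigma$. Then $\alpha_e$ is the sum of the weights of the two halves of $e$, and each vertex carries the total weight

$$p=1+3\sigma=D-\nu/2.$$

Consider a subgraph with vertex set $S\neq\emptyset$ that does not contain all edges of $\Gamma_0$. Its weight is $p|S|$ minus the weight of the unused half-edges at $S$. We claim that

$$\text{the unused weight is at least }p,\text{ and at least }p+\sigma\text{ if }v_\star,v_\circ\in S. \tag{5.3}$$

One output leg of $S$ contributes $1+\sigma$. If an edge with both ends in $S$ is omitted, it contributes at least $2\sigma$ more. Otherwise $S$ is a proper subset. By Lemma 4.3 it then has a second output leg or two input legs, which again contribute at least $2\sigma$. This proves the first claim.

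If $v_\star,v_\circ\in S$, the two free half-edges contribute $1+2\sigma$. At least two further half-edges are unused, coming from an omitted edge or from two edges leaving $S$. This proves the second claim.

**Pointwise bound.** Fix a configuration of distinct points. For a vacuum diagram, let $H=\Gamma_0$. For a self-energy, let $H$ be $\Gamma_0$ with an extra edge $e_0$ from $v_\star$ to $v_\circ$, of weight $\sigma$ and length $\|z\|/n^2$. By the triangle inequality for $\|\cdot\|^{1/2}$, every path from $v_\star$ to $v_\circ$ in $\Gamma_0$ has an edge longer than $e_0$. Therefore $e_0\in T$, and $R$ is attained on $\Gamma_0$.

In both cases, (5.3) verifies the hypothesis of Lemma 5.2, and $H$ has total weight $p(n-1)+2\sigma$. Hence

$$\prod_{e\in H}r_e^{-\alpha_e}\le R^{-2\sigma}\prod_{e\in T}r_e^{-p}.$$

Let $w_1,\dots,w_m$ be the increments $z_e$ along the edges of $T$ other than $e_0$. We use $r_e^{\theta_e}\le R^{\theta_e}$ and $p-\sigma=D-1$. The integrand is then at most

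$$R^{-\mu-m\nu/2}\prod_{i=1}^m\|w_i\|^{\nu/2-D},$$

multiplied by $(n^2/\|z\|)^{D-1}$ in the case of a self-energy.

**Integration.** Put $s=\lambda$ for a vacuum diagram and $s=\langle z\rangle$ for a self-energy. Every diagram has a noise edge, so

$$R\ge n^{-2}\max(s,\|w_1\|,\dots,\|w_m\|).$$

There are at most $4^n$ possible trees $T$. Since $0\le\mu+m\nu/2\le2$, this number and all powers of $n$ can be absorbed into $C^n$. If $m=0$ we are done.

Otherwise, for each $T$, the $w_i$ are coordinates with unit Jacobian. Apply (3.1) to each of them. The measure $\prod_ir_i^{\nu/2}\,dr_i/r_i$ gives mass $(2/\nu)^mr^{m\nu/2}$ to the set $\{\max_ir_i\le r\}$. By (5.1), the remaining integral is therefore at most

$$\Big(\frac C\nu\Big)^m\int_0^{R_0}\max(s,r)^{-\mu-m\nu/2}\,d\big(r^{m\nu/2}\big)\le\Big(\frac C\nu\Big)^m\big(1+2\Lambda(\mu)\big)s^{-\mu}.\qquad∎$$

### 5.3 General diagrams

**Proposition 5.4.** *Every bridgeless divergent diagram of order $k$ satisfies*

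$$|c(\Gamma)|\le C^{k+1}\nu^{-2k}\,\Lambda(\deg\Gamma)\Big(1+\nu\max_\gamma\Lambda(\deg\gamma)\Big)\lambda^{\deg\Gamma},$$

*where the maximum is over the insertions of $\Gamma$, and is zero if there are none.*

*Proof.* For a self-energy $\gamma$, put $\theta_\gamma=\nu|\gamma|/2=1+\deg\gamma$. This is a positive multiple of $\nu$. Disjoint insertions contain at most $2k$ vertices altogether, so they satisfy

$$\sum\theta_\gamma\le k\nu\le2-\nu. \tag{5.4}$$

We evaluate $\Sigma_\Gamma$ by Proposition 4.4, starting with the innermost insertions. Let $\gamma$ be an insertion whose skeleton has $n_\gamma$ vertices. Inductively, and up to the constants already collected, each edge of this skeleton carries a kernel bounded by $r_e^{\theta_e-\alpha_e}$, where $\theta_e$ is the sum of the $\theta_{\gamma'}$ over its chain. We take three steps.

1. Proposition 5.3 applies with $\mu=2-\theta_\gamma$. It bounds $\Sigma_\gamma$ by $\|z\|^{1-D}\langle z\rangle^{\theta_\gamma-2}$, at the cost of a factor $C^{n_\gamma}\nu^{2-n_\gamma}\Lambda(2-\theta_\gamma)$.
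2. Lemma 5.1(ii) bounds $L_\gamma$ by $\|z\|^{\theta_\gamma-D}$, at the cost $C(\theta_\gamma^{-1}+\Lambda(\deg\gamma))$.
3. We convolve $L_\gamma$ or $\tilde L_\gamma$ into the edge on which $\gamma$ sits. By Lemma 5.1(i), the exponent of that edge drops by $\theta_\gamma$, to some value $\alpha'$. The cost is at most $C/\nu$, provided $\alpha'\ge\nu$.

Consider the first two costs. If $\theta_\gamma\le3/2$, then $\Lambda(2-\theta_\gamma)\le2$. Otherwise $\Lambda(2-\theta_\gamma)\le1/\nu$ by (5.4), and the second cost is bounded. So when $\alpha'\ge\nu$, the three steps together cost at most

$$(C/\nu)^{n_\gamma}\big(1+\nu\Lambda(\deg\gamma)\big).$$

The last factor is at most $3$ unless $|\deg\gamma|<\nu/2$. This happens for at most one insertion. Indeed, two such insertions would have the same size, hence be disjoint, and they would violate (5.4).

We now check the condition $\alpha'\ge\nu$. On a tree edge, (5.4) gives $\alpha'\ge1$. On a noise edge, $\alpha'=2-\nu-j\nu$, where $2j\le2k$ is the number of vertices absorbed into that edge so far. This is at least $\nu$, except possibly when $\Gamma$ is a vacuum diagram and $j=k$.

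In that exceptional case $\Gamma_0$ is a single loop, the convolution is the last one, and $\alpha'=-\deg\Gamma$. It costs $C\nu^{-1}\Lambda(\deg\Gamma)$, and evaluating the result at $0$ gives $\lambda^{\deg\Gamma}$.

In every other case we finish by applying Proposition 5.3 to $\Gamma_0$. For a vacuum diagram, $\mu=-\deg\Gamma$. For a self-energy, $\mu=2-\theta_\Gamma\ge1$, and we then use the bound on $c$ in Lemma 5.1(ii). Either way we obtain $C^n\nu^{-m}\Lambda(\deg\Gamma)\lambda^{\deg\Gamma}$.

Every vertex belongs to exactly one skeleton, so $m+\sum_\gamma n_\gamma=2k$. Multiplying the costs proves the claim. ∎

## 6 Asymptotics

We treat both counterterms together. Let $(N,A)=(k_{\max},A_0)$ for $C_0$ and $(N,A)=(\bar k_{\max},\bar A_0)$ for $C_1$. Write

$$C_i=\sum_{0\le k\le N}S_k,\qquad X=\lambda^\nu=\varepsilon^{3(\rho-\rho_c)},$$

where $S_k$ collects the diagrams of order $k$. For these diagrams, $\lambda^{\deg\Gamma}=X^{k-N}$.

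The assumption $\rho\le d/2-\kappa$ gives $1-\nu\ge\kappa$. Constants that may depend on $\kappa$ are written $C_\kappa$.

### 6.1 Leading terms

**Lemma 6.1.** *We have $|S_0-AX^{-N}|\le C_\kappa$. In the case of $C_1$, this difference converges as $\varepsilon\to0$.*

*Proof.* The difference $K*\tilde K-P*\tilde P$ is bounded on $\mathbb R\times[-\pi,\pi)^d$. Away from the origin, both terms are bounded. For $z$ near the origin, split $\int K(z+w)K(w)\,dw$ at a fixed small value of $\|w\|$. In the inner part, replacing $K$ by $P$ costs $O(1)$, because $K-P$ is bounded and $P$ is locally integrable. In the outer part, both integrands are $O(\|w\|^{2-2D})$, which is integrable.

It follows that $G-G^\infty$ is bounded on the same set, uniformly in $\varepsilon$, where $G^\infty=P*\tilde P*\varrho^\varepsilon*\tilde\varrho^\varepsilon$. Since $\hat P=(i\omega+|q|^\rho)^{-1}$, Plancherel's formula and scaling give

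$$-G^\infty(0)=A_0\varepsilon^{-(d-\rho)},\qquad-4\int PG^\infty=\bar A_0\varepsilon^{-(d-2\rho)}.$$

By Example 3.2, this settles the case of $C_0$. For $C_1$, extend $K$ by zero outside $\mathbb R\times[-\pi,\pi)^d$ and write

$$\int KG-\int PG^\infty=\int K(G-G^\infty)+\int(K-P)G^\infty.$$

The two integrands on the right converge almost everywhere. They are dominated by $C|K|$ and by $C\min(1,\|z\|^{1-D})\|z\|^{2-D}$, whose integrals are at most $C/(1-\nu)$. ∎

### 6.2 Proof of Theorem 2.1

A diagram of order $k$ is specified by a planar binary tree, at most one free input, and a pairing of $2k+2$ inputs. For $k\le N$ we have $2k+1\le4/\nu$. The number of diagrams is therefore at most

$$4^{2k+2}(2k+3)(2k+1)!!\le C^{k+1}\nu^{-k}.$$

Put $\ell=1+\log(1/X)$, so that $\nu\Lambda(0)\le C\ell$. We also have $\Lambda(\deg\Gamma)\le C(k+1)\ell$, since either $|\deg\Gamma|\ge1/2$ or $1/\nu\le2(k+1)$. Lemma 4.1 and Proposition 5.4 now give a constant $B\ge1$ such that

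$$|S_k|\le CX^{-N}(B\nu^{-3}X)^k\,\ell^2. \tag{6.1}$$

For $k=1$, every insertion has degree $\nu-1$, while $\deg\Gamma$ equals $2\nu-2$ for $C_0$ and $2\nu-1$ for $C_1$. In this case $\ell^2$ can thus be replaced by $C_\kappa$. The exception is $C_1$ with $2d/5-\kappa<\rho\le2d/5$, where it can be replaced by $C_\kappa\ell$.

Assume for now that $N\ge1$, so that $1/(2\nu)\le N\le2/\nu$. By (2.2), the value of $X$ at the threshold is

$$X_c=e^{-3a}N^{-3}(N+1)^{3/(2N)}.$$

The last factor lies in $[1,e^{3/2}]$. We can therefore fix $a$, independently of $\rho$ and $\kappa$, so that $B\nu^{-3}X_c\le1/2$. Then $X_c\ge\nu^3/C$. With $Y=X/X_c$, (6.1) becomes

$$|S_k|\le CX^{-N}(Y/2)^k\ell^2=CX_c^{-N}\,2^{-k}Y^{k-N}\ell^2. \tag{6.2}$$

**The case $Y\ge1$.** Here $\ell^2\le(1+\log(1/X_c))^2\le C/\nu$. For $k\le N-1$ we have $Y^{k-N}\le1/Y$. For $k=\lfloor N\rfloor$ we use $Y\le1/X_c\le CN^3$ to get

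$$2^{-k}Y^{k-N}\le2^{1-N}\le C/Y.$$

Summing (6.2) gives $|C_i|\le CX_c^{-N}/(\nu Y)$. This implies (2.4) and (2.6).

**The case $Y<1$.** Here $\ell\le(1+\log(1/X_c))(1+\log(1/Y))$, so $Y\ell^2\le C/\nu$. Hence

$$\sum_{k\ge2}|S_k|\le CX^{-N}Y/\nu.$$

The improved bound for $k=1$ gives $|S_1|\le C_\kappa X^{-N}Y$, with an extra factor $\ell$ in the exceptional range. Since $1\le X^{1-N}\le X^{-N}Y$, Lemma 6.1 gives $|S_0-AX^{-N}|\le C_\kappa X^{-N}Y$. Adding these bounds and dividing by $|A|X^{-N}$ proves (2.5) and (2.7).

Together with Theorem 3.3, this proves the theorem for $\rho\le2d/5$.

**The range $\rho>2d/5$.** Here $k_{\max}>1$ but $\bar k_{\max}<1$. By Lemma 6.1,

$$C_1=\bar A_0\varepsilon^{-(d-2\rho)}+2b_\varepsilon,$$

where $b_\varepsilon$ converges and $|b_\varepsilon|\le C_\kappa$. The function $u+b_\varepsilon$ solves (2.1) with the counterterms

$$C_1'=\bar A_0\varepsilon^{-(d-2\rho)},\qquad C_0'=C_0-b_\varepsilon C_1+b_\varepsilon^2.$$

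We use these in the theorem. The solutions still converge, with $W^\varepsilon$ replaced by $W^\varepsilon+b_\varepsilon$.

We have $|C_0'-C_0|\le C_\kappa\lambda^{\nu-1}\le C_\kappa X^{1-k_{\max}}$. This difference can be absorbed into $S_1$, so (2.4) and (2.5) persist. Estimate (2.7) is trivial for $C_1'$. Finally, if $\bar\varepsilon_c\le\varepsilon\le1$, then $|C_1'|\le C_\kappa\bar\varepsilon_c^{\,-(d-2\rho)}$, while (2.2) gives $(\bar\varepsilon_c/\varepsilon)^{3(\rho-\rho_c)}\ge e^{-3a}$. This proves (2.6). ∎

### 6.3 A remark on initial conditions

We justify the claim in Remark 2.3 that the stationary field cannot be left out. Fix $\rho$ and solve (2.1) with $u^\varepsilon(0)=0$. We use only the asymptotics

$$C_0\sim A_0\lambda^{-2\sigma},\qquad C_1=O(\lambda^{1-2\sigma}),\qquad\sigma=1-\nu/2.$$

Choose $0<2\delta<1-\nu$ and put $t_0=\lambda^{1+2\delta}$. With probability tending to one, $|\xi^\varepsilon|\le\lambda^{-1-\sigma-\delta}$ on $[0,1]\times\mathbb T^d$. As long as $|u^\varepsilon|\le2\lambda^{\delta-\sigma}$, we have

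$$(u^\varepsilon)^2+C_1u^\varepsilon+C_0=A_0\lambda^{-2\sigma}(1+o(1)).$$

The fractional heat semigroup is a contraction on $L^\infty$, so Duhamel's formula shows that the bound on $u^\varepsilon$ persists up to time $t_0$.

The spatial mean of $\int_0^{t_0}\xi^\varepsilon\,dt$ has variance $O(t_0)$. The spatial mean of $u^\varepsilon(t_0)$ is therefore $A_0\lambda^{\nu-1+2\delta}(1+o(1))$, which tends to $-\infty$ in probability while $t_0\to0$. These solutions are thus not even tight as continuous distribution-valued processes near $t=0$.
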